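\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\Spec}{\mathop{\mathrm{Spec}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Lie}{\mathop{\mathrm{Lie}}\nolimits}
\newcommand{\SL}{\mathop{\mathit{SL}}\nolimits}
\newcommand{\GL}{\mathop{\mathit{GL}}\nolimits}
\newcommand{\even}{{\mathrm{even}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gar}{\mathbb G_{a(r)}}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal P}
\newcommand{\HH}{\mathbf H}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theorembodyfont{\normalfont}
\newtheorem{Definition}[subsection]{Definition}
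\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}

\begin{document}
\title{A necessary and sufficient condition for finite good filtration
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy
\begin{abstract}
Let a connected reductive group $G$ in characteristic $p>0$ act on a finitely
generated commutative algebra $A$. We determine which noetherian $A$-modules
with compatible $G$-action have finite good filtration dimension, assuming
nothing about $p$ or $A$. The answer involves the finite unipotent subgroup
schemes of stabilizers and a Hilbert--Mumford condition. It implies that all
such modules have finite good filtration dimension when $A$ is generated by a
representation of height less than $p$.
\end{abstract}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected
reductive group $G$ over $k$. Throughout, $A$ is a finitely generated
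commutative $k$-algebra with a rational action of $G$ by algebra automorphisms,
and $X=\Spec(A)$. By $M$ we denote a noetherian $AG$-module, that is, a
finitely generated $A$-module with a $G$-action for which $A\otimes M\to M$ is
equivariant. Cohomology means rational cohomology.

Van der Kallen proved in \cite{vdK} that $M$ has finite good filtration
dimension if $A$ has a good filtration, under a hypothesis on the symmetric
algebras of the fundamental representations. That hypothesis was removed for
$\GL_n$ by Srinivas and van der Kallen \cite{SvdK}. It was removed in general by
Touz\'e and van der Kallen \cite[Thm.~1.5]{TvdK}, as a consequence of their
theorem that $H^*(G,A)$ is finitely generated. Versions over a noetherian base
ring are in \cite{family}. These results give a sufficient condition, and it
concerns $A$ alone. We drop the good filtration of $A$ and give a condition on
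$M$ that is both necessary and sufficient.

Points are $k$-points unless we say otherwise, and $G_x$ is the scheme theoretic
stabilizer of $x$. Let $U$ be the unipotent radical of a Borel subgroup of $G$
and put $Y=\Spec k[G/U]$. A finite group scheme $E$ is \emph{elementary} if
$E\cong\Gar\times(\Z/p)^s$ with $r,s\geq0$. Let $I_E$ be the augmentation ideal
of its group algebra $kE$. We call $u\in I_E$ \emph{generic} if
$u\notin I_{E'}+I_E^2$ for all proper subgroup schemes $E'$ of $E$. If $E\neq1$,
such a $u$ generates a subalgebra $k\langle u\rangle\cong k[t]/(t^p)$.
A cocharacter $\lambda$ of $G$ \emph{contracts} a subgroup scheme $E$ if $E$
lies in the unipotent radical of the parabolic subgroup $P(\lambda)$.

\begin{Definition}\label{critical}
Let $x\in X$ and let $E\subseteq G_x$ be elementary. The pair $(x,E)$ is
\emph{unstable} if there is a cocharacter $\lambda$ that contracts $E$ and for
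which $\lim_{t\to0}\lambda(t)x$ exists in $X$. We say that $E$ is
\emph{critical} at $x$ if $E$ fixes a point $y\in Y$ such that the pair
$((x,y),E)$ is not unstable for the action on $X\times Y$.
\end{Definition}

The trivial group is never critical. Since $E$ fixes $x$, it acts on the stalk
$M_x$. Here is the criterion.

\begin{Theorem}\label{main}
The module $M$ has finite good filtration dimension if and only if $M_x$ is free
over $k\langle u\rangle$ for every $x\in X$, every $E$ that is critical at $x$,
and every generic $u\in I_E$.
\end{Theorem}

\begin{Corollary}\label{algebra}
The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has finite good filtration dimension.
\item[(b)] Every noetherian $AG$-module $M$ has finite good filtration
dimension, and $H^*(G,M)$ is a noetherian $A^G$-module.
\item[(c)] No point of $X$ has a critical subgroup.
\end{enumerate}
\end{Corollary}

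The equivalence of (a) and (b) already follows from \cite{TvdK}. The new part is
(c), which can be checked without computing any cohomology. As an illustration,
define the \emph{height} of a $G$-module to be the maximum of
$\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$ over its weights $\mu$.

\begin{Theorem}\label{low}
If $A$ is generated by a $G$-submodule $W$ of height less than $p$, then the
conditions of Corollary \ref{algebra} hold.
\end{Theorem}

This fails for height $p$, by Example \ref{sl2}. In type $E_8$ the theorem
applies to any finite sum of fundamental representations once $p>270$. For
comparison, the dimension bound from \cite{AJ} used in \cite{vdK}, which yields
an actual good filtration on the symmetric algebras, asks for
$p\geq6899079264$.

Theorem \ref{main} rests on two results. Theorem \ref{detect} says that
nilpotence in $H^*(G,A)$ is detected on the elementary subgroups of stabilizers.
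Frobenius kernels alone do not suffice for this, cf.~\cite{notdetected}. Theorem
\ref{HM} says that a pair $(x,E)$ is unstable exactly when it detects nothing in
positive degree.

For finite groups, detection is due to Quillen \cite{Quillen}, and for finite
group schemes to Suslin, Friedlander and Bendel \cite{SFB,Bendel,Suslin}. Lau
\cite{Lau} has recently treated supports on finite flat groupoids. We follow the
plan of Serre \cite{Serre} and Quillen--Venkov \cite{QV}, as adapted in
\cite{SFB}. The additional difficulty is that we must pass through unipotent
groups of positive dimension, whose cohomology is not noetherian. Our use of
Kempf's parabolic subgroup is borrowed from the theory of complete reducibility
\cite{BMR}. The application to low height uses Serre's idea of saturation, in the
form given by Balaji, Deligne and Parameswaran \cite{BDP}. We use \cite{TvdK}
throughout, so we do not obtain a new proof of the results in it.

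\section{Recollections}
Our general reference is \cite{Jantzen}.

\subsection{Good filtration dimension}\label{gfd}
The algebra $k[Y]$ is finitely generated, and it is the direct sum of the
costandard modules $\nabla(\mu)$. Thus a $G$-module $N$ has finite good
filtration dimension if and only if $H^i(G,N\otimes k[Y])=0$ for $i\gg0$. Finite
dimensional modules have this property \cite{FPar}. It is preserved by
extensions, and by tensor products because of the tensor product theorem for
good filtrations.

\subsection{Quoted results}\label{quoted}
We write $G_r$ for the $r$-th Frobenius kernel. For a finite group scheme $E$,
the functor $\Hom(E,G)$ is an affine scheme of finite type, on which $G$ acts by
conjugation.
\begin{enumerate}
\item[(F1)] $H^*(G,A)$ is a finitely generated $k$-algebra and $H^*(G,M)$ is a
noetherian module over it \cite[Thms.~1.1, 1.5]{TvdK}.
\item[(F2)] If $G=\SL_n$, then $H^*(G_r,A)^G$ is a noetherian module over
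$H^\even(G,A)$. This is \cite[Cor.~4.8]{cohGrosshans}. The universal classes
needed there exist for all $n$ by \cite[Cor.~3.2]{TvdK}; see also the proof of
\cite[Cor.~3.3]{TvdK}.
\item[(F3)] Pull back along $\varphi:\Gar\to G_r$, followed by evaluation at a
certain fixed point of $\Spec H^\even(\Gar,k)$, defines a finite bijective
equivariant morphism $\Hom(\Gar,G)\to\Spec H^\even(G_r,k)$
\cite[Thm.~5.2]{SFB}.
\item[(F4)] Let $Z$ be an affine $G$-scheme of finite type. Suppose the orbit
closure of $z\in Z$ meets a closed invariant subset $Z'$ not containing $z$. Then
there is a cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)z$ exists and
lies in $Z'$, and such that $G_z(k)\subseteq P(\lambda)$ \cite[\S3]{Kempf}.
\item[(F5)] If the orbit of $z\in Z$ is closed, then $(G_z)^0_\red$ is reductive
\cite{Richardson}.
\end{enumerate}

\subsection{Vectorial groups}\label{vectorial}
Let $K$ be an algebraically closed extension of $k$ and $H$ an affine group
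scheme of finite type over $K$. Put $N(H)=\Hom(H,\Ga)=H^1(H,K)$. Composition with
the Frobenius map of $\Ga$ is a $p$-semilinear operator $F$ on $N(H)$. For
$\phi\in N(H)$ let $b\phi\in H^2(H,K)$ be its Bockstein. So $b\phi=\phi^2$ if
$p=2$, and in all cases $b$ is additive and $p$-semilinear.

Call $H$ \emph{vectorial} if it is a closed subgroup scheme of some $\Ga^m$. The
functor $N$ is an anti-equivalence from vectorial groups to finitely generated
$K[F]$-modules, and a vectorial group is a product of groups of the form $\Ga$,
$\Gar$, $\Z/p$ \cite[IV, \S3, no.~6]{DG}. By \cite[I.4.27]{Jantzen} and the
K\"unneth formula, a vectorial $H$ with $N=N(H)$ has
$$H^*(H,K)=\Lambda^*(N)\otimes S^*(bN)\quad(p>2),\qquad
H^*(H,K)=S^*(N)\quad(p=2).$$
Let $V_H$ be the linear dual of $N$. We evaluate cohomology classes at $f\in V_H$
by means of the ring homomorphism with $b\phi\mapsto f(\phi)^p$. It sends $\phi$
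to $0$ if $p>2$ and to $f(\phi)$ if $p=2$. The classes that vanish on all of
$V_H$ are the nilpotent ones. Define an operator $\tau$ on $V_H$ by
$$(\tau f)(\phi)=f(F\phi)^{1/p}.$$
It is additive, and $\tau(cf)=c^{1/p}\tau f$ for $c\in K$.

Now let $E$ be finite and vectorial. Then $KE$ is a truncated polynomial ring and
$V_E=I_E/I_E^2$. Subgroup schemes $E'$ correspond to $\tau$-stable subspaces
$V_{E'}$. So each $v\in V_E$ determines a subgroup $E_v$ with
$V_{E_v}=K[\tau]v$. This module is cyclic, hence $E_v$ is elementary. An element
$u\in I_E$ with class $v$ is generic if and only if $E_v=E$. An elementary group
has only finitely many subgroup schemes, so it has generic elements. Its
subgroups and quotients are again elementary.

\subsection{Rank varieties}\label{rank}
Keep $E$, and let $u\in I_E$ have class $v\neq0$. For a bounded complex $D$ of
$E$-modules let $\hat H_u(D)$ be the Tate cohomology of $K\langle u\rangle$ with
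coefficients in $D$. It is the cohomology of the total complex of
$$\cdots\to D\xrightarrow{u}D\xrightarrow{u^{p-1}}D\xrightarrow{u}\cdots.$$
For a module, of any dimension, it vanishes exactly when the module is free over
$K\langle u\rangle$.

If $C$ is a bounded complex of finite dimensional $E$-modules, let
$V_E(C)\subseteq V_E$ be the zero set of the kernel of
$H^\even(E,K)\to H^*(E,\End_K C)$. Here and below the cohomology of a complex is
its hypercohomology. Then
\begin{equation}\label{AS}
v\in V_E(C)\iff\hat H_u(C)\neq0.
\end{equation}
For modules this is the Avrunin--Scott theorem \cite{AS}, in the form given for
finite group schemes in \cite{FPev}. It extends to complexes because $C$ is
isomorphic to a module modulo bounded complexes of projectives. In particular,
$v\in V_E(C)$ if and only if $v\in V_{E_v}(C)$.

\section{Steenrod operations}
If $H$ acts on a commutative $K$-algebra $B$, then $H^*(H,B)$ carries Steenrod
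operations $\St^i$ and $\beta\St^i$ for $i\geq0$; see \cite{May} and
\cite[\S1]{SFB}. For $p=2$ we let $\St^i$ stand for $\mathrm{Sq}^i$ and do not
use $\beta\St^i$. The operations are additive, $p$-semilinear and natural in
$(H,B)$, and they satisfy the Cartan formulas. For $\phi\in N(H)$ and $p>2$ one
has
$$\St^0\phi=F\phi,\quad\beta\St^0\phi=b\phi,\quad\St^0b\phi=bF\phi,\quad
\St^1b\phi=(b\phi)^p,$$
and the other operations kill $\phi$ and $b\phi$. For $p=2$ one has
$\St^0\phi=F\phi$ and $\St^1\phi=\phi^2$, and the others kill $\phi$. The next
two lemmas are modelled on \cite{Serre}.

\begin{Lemma}\label{span}
Let $H$ be vectorial and let $J$ be a homogeneous ideal of $H^*(H,K)$ that is
stable under the $\St^i$. If $f\in V_H$ is a zero of $J$, then so is every
element of $K[\tau]f$.
\end{Lemma}

\paragraph{Proof}
For $t\in K$ the operator $\St_t=\sum t^i\St^i$ is a semilinear ring
endomorphism that preserves $J$. Checking on generators one finds
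$$(\St_tg)(f)=g(\tau f+cf)^p,$$
where $c^{p^2}=t$ if $p>2$ and $c^2=t$ if $p=2$. So the zero set of $J$ is stable
under every $\tau+c$. It is also stable under scalars.

It remains to see that an element $\sum_{j\leq n}a_j\tau^j$ of degree $n\geq1$ in
$K[\tau]$ is a scalar times a product of operators $\tau-c$. Modulo the left
ideal generated by $\tau-c$ it equals
$a_0+\sum_{j\geq1}a_jc^{1+1/p+\cdots+1/p^{j-1}}$. This is a nonconstant
polynomial in $c^{1/p^{n-1}}$, so it vanishes for some $c$. Now use induction on
$n$.\qed

\begin{Lemma}\label{serre}
Let $H$ be unipotent but not vectorial. Let $\bar H$ be its largest vectorial
quotient, so that $N(\bar H)=N(H)=:N$. Let $J$ be the kernel of
$H^*(\bar H,K)\to H^*(H,K)$. If $f\in V_{\bar H}$ is a zero of $J$, then there is
a nonzero $\phi\in N$ with $f(F^i\phi)=0$ for all $i\geq0$.
\end{Lemma}

\paragraph{Proof}
The kernel $\Phi$ of $H\to\bar H$ is a nontrivial unipotent group, so
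$H^1(\Phi,K)\neq0$. Hence $H^1(\Phi,K)^{\bar H}\neq0$. As $H^1(\bar H,K)\to
H^1(H,K)$ is bijective, the five term exact sequence shows that $J$ contains a
nonzero $\rho$ of degree two. By Lemma \ref{span}, $J$ vanishes on
$L=K[\tau]f$. Suppose there is no $\phi$ as claimed. Then $L$ maps onto the dual
of every finite dimensional subspace of $N$.

If $p=2$, then $\rho$ is a nonzero quadratic form in finitely many elements of
$N$. It cannot vanish on $L$, a contradiction.

If $p>2$, write $\rho=\frac12\sum a_{ij}\phi_i\phi_j+b\psi$, with the $\phi_i$
linearly independent and $(a_{ij})$ alternating. Put
$\omega(g,g')=\sum a_{ij}g(\phi_i)g'(\phi_j)$. The ideal $J$ is stable under all
the operations, so it contains
$$\beta\St^1\beta\St^0\rho
=\beta\St^1\Big(\sum a_{ij}^p\,b\phi_i\cdot F\phi_j\Big)
=\sum a_{ij}^{p^2}(b\phi_i)^p\,bF\phi_j.$$
The value of this class at $g$ is $\omega(g,\tau g)^{p^2}$. So
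$\omega(g,\tau g)=0$ for $g\in L$. Substitute $g=g_1+cg_2$ and take the
coefficient of $c^{1/p}$. This gives $\omega(L,\tau L)=0$. As $L=Kf+\tau L$ and
$\omega$ is alternating, we get $\omega(L,L)=0$, so all $a_{ij}$ vanish. Then
$\rho=b\psi$ with $\psi\neq0$, and this does not vanish on $L$ either.\qed

\section{Unipotent groups}
In this section the algebraically closed field $K$ is uncountable.

\begin{Proposition}\label{unip}
Let $H$ be a unipotent group scheme of finite type over $K$. Let $C$ be a bounded
complex of finite dimensional $H$-modules and put $\E=\End_KC$. Suppose
$\alpha\in H^{2n}(H,K)$, $n>0$, is not nilpotent in $H^*(H,\E)$. Then $H$ has a
finite vectorial subgroup scheme $E$ such that $\alpha$ is not nilpotent in
$H^*(E,\E)$.
\end{Proposition}

\paragraph{Proof}
Closed subgroup schemes satisfy the descending chain condition. So we may assume
that $\alpha$ is nilpotent in $H^*(H',\E)$ for every proper closed subgroup
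scheme $H'$. Write $K[\Ga]=K[z]$, and let $L_a$ be the submodule of polynomials
of degree less than $a$.

First suppose $H$ is vectorial, say $H=H_0\times\Ga^m$ with $H_0$ finite. The
subcoalgebra $\Gamma=K[H_0]\otimes L_{p^r}^{\otimes m}$ of $K[H]$ maps
isomorphically onto $K[E]$, where $E=H_0\times\Gar^m$. For large $r$ the terms of
$\E$ are $\Gamma$-comodules and $\alpha$ is represented by a cocycle
$a\in\Gamma^{\otimes2n}$. Then $\E\otimes\Gamma^{\otimes*}$ is a subcomplex of
the Hochschild complex of $H$, and it maps isomorphically onto that of $E$. It
contains the cocycle $1\otimes a^{\otimes j}$, which represents $\alpha^j$. If
this were a coboundary for $E$, it would be one for $H$. So $E$ is as required.

From now on suppose $H$ is not vectorial. We derive a contradiction in three
steps, using the notation of Lemma \ref{serre}.

\paragraph{Step 1: choosing a point}
For a bounded complex $D$ of finite dimensional $H$-modules put
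$$\HH(D)=H^*(H,\E\otimes D)[\alpha^{-1}].$$
This has countable dimension, and $\HH(K)\neq0$. If some $\phi_1\in N$ has
$b\phi_1$ not nilpotent in $\HH(K)$, then we fix such a $\phi_1$ and change the
definition of $\HH$ by inverting $b\phi_1$ as well. We still have $\HH(K)\neq0$.
We claim that $J$ has a zero $f\in V_{\bar H}$ with the following property.
\begin{itemize}
\item[$(*)$] Given finitely many $\psi\in\ker f$, there is a $D$ with
$\HH(D)\neq0$ such that each of these $b\psi$ acts nilpotently on $\HH(D)$.
\end{itemize}
If there is no $\phi_1$, take $f=0$ and $D=K$. Otherwise extend $\phi_1$ to a
basis $\phi_1,\phi_2,\ldots$ of $N$ and put $D_1=K$. Suppose
$\HH(D_{j-1})\neq0$. There is a $c_j\in K$ such that
$b(\phi_j-c_j\phi_1)=b\phi_j-c_j^pb\phi_1$ does not act bijectively on
$\HH(D_{j-1})$. Indeed, if not, the operator $b\phi_j/b\phi_1$ would make this
space a vector space over $K(t)$, which has uncountable dimension over $K$. (This
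is the familiar argument of Amitsur and Dixmier.)

Let $D_j$ be the cone of $b(\phi_j-c_j\phi_1):D_{j-1}\to D_{j-1}[2]$. By the long
exact sequence, $\HH(D_j)\neq0$ and all $b(\phi_i-c_i\phi_1)$ with
$2\leq i\leq j$ act nilpotently on $\HH(D_j)$. So $(*)$ holds for the $f$ with
$f(\phi_1)=1$ and $f(\phi_j)=c_j$.

Let $g\in J$ be homogeneous. A power $g^e$ lies in $S^d(bN)$ for some $d$. It is
congruent to $g(f)^e(b\phi_1)^d$ modulo an ideal generated by finitely many
$b\psi$ with $\psi\in\ker f$. Now $g$ acts as zero on each $\HH(D)$, while
$b\phi_1$ acts invertibly. So $(*)$ forces $g(f)=0$. This proves the claim.

\paragraph{Step 2: inclusions that induce zero}
By Lemma \ref{serre} there is a nonzero $\phi:H\to\Ga$ with all $F^i\phi$ in
$\ker f$. Let $H$ act on $K[z]$ through $\phi$. Put $H'=\ker\phi$ and $Q=H/H'$.
Some $\alpha^m$ vanishes in $H^*(H',\E)=H^*(H,\E\otimes K[Q])$. As $\Ga/Q$ is
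affine, $K[z]$ is an injective $Q$-module, so $K\to K[z]$ factors through $K[Q]$.
Thus $\alpha^m$ vanishes in $H^*(H,\E\otimes K[z])$, hence already in
$H^*(H,\E\otimes L_{d+1})$ for some $d$.

Take the cup product with this zero class, using the multiplications of $\E$ and
$K[z]$. Since $\alpha$ has been inverted, we find that
\begin{equation}\label{zero}
\HH(D\otimes L_a)\to\HH(D\otimes L_{a+d})\quad\text{is zero, for all $D$ and
all $a$.}
\end{equation}

\paragraph{Step 3: descending}
Choose $s$ with $p^s\geq d$. By $(*)$ there is a $D$ with $\HH(D)\neq0$ on which
$b\phi,bF\phi,\ldots,bF^s\phi$ act nilpotently. They also act nilpotently on each
$\HH(D\otimes L_a)$, since $L_a$ has trivial composition factors.

Let $q=p^i$ with $0\leq i\leq s$. Multiplication identifies $L_{pq}$ with
$L_q\otimes L_p^{(i)}$, where $L_p^{(i)}$ is spanned by $1,z^q,\ldots,z^{(p-1)q}$.
Differentiation with respect to $z^q$ in the second factor is an equivariant map
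$\partial$. It gives exact sequences
$$0\to L_q\to L_{pq}\xrightarrow{\partial}L_{pq-q}\to0,\qquad
0\to L_{pq-q}\to L_{pq}\xrightarrow{\partial^{p-1}}L_q\to0.$$
Spliced together they form the tensor product of $L_q$ with the $i$-th Frobenius
twist of $0\to K\to L_p\to L_p\to K\to0$. The class of this last extension in
$H^2(\Ga,K)$ is homogeneous of degree $p$ in $z$, so it is a scalar multiple of
$bz$. Therefore the composite $\delta_i$ of the two connecting homomorphisms is a
scalar multiple of the action of $bF^i\phi$ on $\HH(D\otimes L_q)$. In particular
$\delta_i$ is nilpotent.

For $i=s$ both inclusions induce zero, by (\ref{zero}). So $\delta_s$ is
surjective, whence $\HH(D\otimes L_{p^s})=0$. If $i<s$ and
$\HH(D\otimes L_{p^{i+1}})=0$, then $\delta_i$ is bijective, whence
$\HH(D\otimes L_{p^i})=0$. We end with $\HH(D)=\HH(D\otimes L_1)=0$, a
contradiction.\qed

\section{Detection}
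Let $C$ be a bounded complex of finitely generated projective $A$-modules with
compatible $G$-action. Its fibre $C(x)$ at a point $x$ is a complex of
$G_x$-modules. If $E\subseteq G_x$ is elementary, evaluation at $x$ and
restriction give a map $H^*(G,A)\to H^*(E,k)$. We write $\alpha(x,v)$ for the
value at $v\in V_E$ of the image of $\alpha$.

\begin{Theorem}\label{detect}
A class $\alpha\in H^{2n}(G,A)$, $n>0$, fails to be nilpotent in
$H^*(G,\End_AC)$ if and only if there are $x\in X$, an elementary
$E\subseteq G_x$ and $v\in V_E(C(x))$ with $E_v=E$ and $\alpha(x,v)\neq0$.
\end{Theorem}

\paragraph{Proof}
The `if' part follows by restriction. For the converse put $\E=\End_AC$ and
assume $\alpha$ is not nilpotent in $H^*(G,\E)$. Restriction to a Borel subgroup
$TU$ is an isomorphism \cite[II.4.7]{Jantzen}, and $H^*(TU,\E)=H^*(U,\E)^T$. So
$\alpha$ is not nilpotent in $H^*(U,\E)$.

For an $A$-module $B$ with compatible $U$-action write
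$R(B)=H^*(U,\E\otimes_AB)$. Choose a $U$-stable ideal $J$ of $A$ that is maximal
among those for which $\alpha$ is not nilpotent in $R(A/J)$, and put $B=A/J$. If
$J_1$ is a nonzero $U$-stable ideal of $B$, then a power of $\alpha$ lifts from
$R(B)$ to $R(J_1)$. Hence the product of two such ideals is nonzero. The
nilradical and the minimal primes of $B$ are $U$-stable, because $U$ is smooth
and connected. So $B$ is a domain. If $0\neq f\in B^U$, then a power of $\alpha$
lies in $fR(B)$. Hence $f$ does not annihilate any power of $\alpha$.

Let $K$ be an uncountable algebraically closed field containing $B^U$, and put
$B'=B\otimes_{B^U}K$. By flat base change, $\alpha$ is not nilpotent in
$H^*(U_K,\E\otimes_AB')$, and the $U_K$-invariants of $B'$ are just $K$. A
nonzero stable ideal of $B'$ contains a nonzero invariant, so it is the unit
ideal. Thus $\Spec B'$ is reduced and consists of one orbit. It is therefore
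$U_K/H$, with $H$ the stabilizer of a point $x\in X(K)$. Since this quotient is
affine, Shapiro's lemma gives
$$H^*(U_K,\E\otimes_AB')=H^*(H,\End_KC(x)).$$
By Proposition \ref{unip} and the Nullstellensatz there are a finite vectorial
$E'\subseteq H$ and $v\in V_{E'}(C(x))$ with $\alpha(x,v)\neq0$. Let
$u\in I_{E'}$ lift $v$. Then $\hat H_u(C(x))\neq0$ by (\ref{AS}).

It remains to specialize from $K$ to $k$. By \ref{vectorial} we have $E'=E_K$ for
a finite vectorial $E$ over $k$. Choose a finitely generated $k$-subalgebra
$\mathcal O$ of $K$ over which $x$, $u$ and the closed immersion of $E'$ into the
stabilizer of $x$ are defined, and in which $\alpha(x,v)$ is a unit. The group
$\hat H_u(C(x))$ is computed by the generic fibre of a periodic complex of
finitely generated projective $\mathcal O$-modules. That fibre is not exact, so
by semicontinuity no fibre is exact. Hence any homomorphism $\mathcal O\to k$
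yields $x\in X(k)$, $E\subseteq G_x$ and $u$ with $\alpha(x,v)\neq0$ and
$\hat H_u(C(x))\neq0$. Here $v\neq0$ because $n>0$. Apply (\ref{AS}) and replace
$E$ by $E_v$.\qed

\section{Destabilizing}
For an elementary $E$ let $Z_E$ be the closed subscheme of $X\times\Hom(E,G)$ of
pairs $(x,\varphi)$ such that $\varphi$ factors through $G_x$. It contains
$X\times\{1\}$ as a closed invariant subscheme. If $\iota:E\to G_x$ is an
inclusion, then by (F4) the pair $(x,E)$ is unstable if and only if the orbit
closure of $(x,\iota)$ meets $X\times\{1\}$.

Each $\alpha\in H^n(G,A)$ defines, by pull back, a morphism from $Z_E$ to the
vector space $H^n(E,k)$. Inner automorphisms act trivially on $H^*(G,A)$. So this
morphism is constant on orbits, and hence on orbit closures. Call $(x,\varphi)$
\emph{null} if every class of positive degree pulls back to a nilpotent class.

\begin{Lemma}\label{infinitesimal}
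If $E=\Gar$ and $(x,\varphi)\in Z_E$ is null, then its orbit closure meets
$X\times\{1\}$.
\end{Lemma}

\paragraph{Proof}
Embed $G$ in $G'=\SL_n$. Then $X'=G'\times^GX$ is affine of finite type and
$H^*(G',k[X'])=H^*(G,A)$. The scheme $Z'_E$ of pairs for $(G',X')$ maps
equivariantly to $G'/G$ with fibre $Z_E$. So $Z'_E=G'\times^GZ_E$, and orbit
closures correspond. Thus we may assume $G=\SL_n$.

Grade $R=A^{G_r}\otimes H^\even(G_r,k)$ by cohomological degree. As $A$ is finite
over $A^{G_r}$, (F3) gives a finite equivariant morphism
$$\pi:X\times\Hom(E,G)\to\Spec R.$$
The preimage of the zero set of $R_{>0}$ is $X\times\{1\}$, as a set. A
homogeneous $g\in R^G$ of positive degree defines an element of $H^*(G_r,A)^G$,
which is integral over $H^\even(G,A)$ by (F2). Since $(x,\varphi)$ is null, the
pull back of $g$ to $H^\even(E,k)$ is integral over $k$ modulo nilpotents. It has
positive degree, so it is nilpotent. Thus $g$ vanishes at $\pi(x,\varphi)$.

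Invariants separate disjoint closed invariant subsets. So the orbit closure of
$\pi(x,\varphi)$ meets the zero set of $R_{>0}$. Now use that $\pi$ is a closed
map.\qed

\begin{Theorem}\label{HM}
Let $E\subseteq G_x$ be elementary and let $v\in V_E$ satisfy $E_v=E$. Then
$(x,E)$ is unstable if and only if $\alpha(x,v)=0$ for all
$\alpha\in H^{2n}(G,A)$ and all $n>0$.
\end{Theorem}

\paragraph{Proof}
Let $\iota$ be the inclusion. If $(x,E)$ is unstable, then pull back along
$(x,\iota)$ equals pull back along some $(x',1)$, which is zero in positive
degrees.

Conversely, suppose all the $\alpha(x,v)$ vanish. The image of $H^{>0}(G,A)$
generates an ideal of $H^*(E,k)$ that is stable under the $\St^i$ and has $v$ as
a zero. By Lemma \ref{span} it vanishes on $k[\tau]v=V_E$. So $(x,\iota)$ is
null.

Take $(x',\varphi)$ in the closed orbit in the orbit closure of $(x,\iota)$. It
is null too, and we must show that $\varphi$ is trivial. Replace $x$ by $x'$ and
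$E$ by $\varphi(E)$. The new pair is null because $V_E\to V_{\varphi(E)}$ is
surjective. Its orbit is closed because $\Hom(\varphi(E),G)$ is a closed
subscheme of $\Hom(E,G)$. So we may assume that $(x,\iota)$ is null with closed
orbit, and we must show that $E=1$.

Write $E=E^0\times E(k)$ and let $\iota^0$ be the inclusion of $E^0$. We claim
that the orbit of $(x,\iota^0)$ is closed. If not, (F4) gives a $\lambda$ that
takes $(x,\iota^0)$ to a limit outside its orbit. Moreover
$E(k)\subseteq P(\lambda)$, since $E(k)$ fixes $(x,\iota^0)$. Then $(x,\iota)$
also has a limit under $\lambda$, and this limit lies outside its orbit. That is
impossible, and the claim follows.

Now Lemma \ref{infinitesimal} shows that $E^0=1$. So $E$ is a finite $p$-group,
and the claim says that $Gx$ is closed. Put $H=G_x$. As $k[G/H]$ is a quotient of
$A$, (F1) shows that $H^*(H,k)=H^*(G,k[G/H])$ is a finite $H^*(G,A)$-module. So
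all of $H^{>0}(H,k)$ is nilpotent on $E$.

Let $\bar E$ be the image of $E$ in the finite group $H/H^0$. By Evens
\cite{Evens}, $H^*(\bar E,k)$ is finite over $H^*(H/H^0,k)$. So
$H^{>0}(\bar E,k)$ is nilpotent on $E$ as well. As $E\to\bar E$ splits, this
forces $\bar E=1$. Thus $E$ lies in $H^0_\red$, which is connected and reductive
by (F5). By Borel--Tits \cite[30.4]{Humphreys}, $E$ lies in the unipotent radical
of a Borel subgroup of $H^0_\red$. Hence some cocharacter of $H^0_\red$ contracts
$E$. This cocharacter fixes $x$. So $(x,1)$ lies in the closed orbit of
$(x,\iota)$, and $E=1$.\qed

\begin{Corollary}
One has $H^i(G,A)=0$ for $i\gg0$ if and only if all pairs $(x,E)$, with
$E\subseteq G_x$ elementary, are unstable.
\end{Corollary}

\paragraph{Proof}
By (F1) the vanishing means that all classes of positive even degree are
nilpotent. Combine Theorem \ref{detect} for $C=A$ with Theorem \ref{HM}.\qed

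\section{The criterion}
Embed $X$ as a closed $G$-subscheme in a finite dimensional $G$-module $W$. Put
$S=k[W]$ and view $M$ as an $S$-module.

\begin{Lemma}\label{resolve}
There is a finite equivariant resolution $C\to M$ whose terms have finite
filtrations with layers $S\otimes W'$, each $W'$ a finite dimensional $G$-module.
\end{Lemma}

\paragraph{Proof}
Let $M_0$ be a finite dimensional $G$-submodule that generates $M$, and filter
$S$ by degree. Then $\bigoplus_jS_{\leq j}M_0z^j$ is a finitely generated graded
module over the polynomial ring $S'=\bigoplus_jS_{\leq j}z^j$. Resolve it by
graded modules $S'\otimes W'$. By the syzygy theorem we may stop at a syzygy that
is graded free. Filter that syzygy by the degrees of its generators; the layers
are of the form $S'\otimes W'$. Finally put $z=1$, which is an exact operation on
graded modules.\qed

\begin{Lemma}\label{stalk}
Let $C$ be as in Lemma \ref{resolve}, let $x\in X$, and let $E\subseteq G_x$ be
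elementary. Suppose $u\in I_E$ has class $v\neq0$. Then $M_x$ is free over
$k\langle u\rangle$ if and only if $v\notin V_E(C(x))$.
\end{Lemma}

\paragraph{Proof}
By \ref{rank} we must show that $\hat H_u(M_x)=0$ if and only if
$\hat H_u(C(x))=0$.

Let $W_x$ be the $E$-module of affine linear functions on $W$ that vanish at $x$.
Then $C(x)$ is quasi-isomorphic to the Koszul complex $M_x\otimes\Lambda^*W_x$.
As $E$ is unipotent, each term of this complex has a finite filtration with
layers $M_x$. So $\hat H_u(M_x)=0$ implies $\hat H_u(C(x))=0$.

Conversely, suppose $\hat H_u(C(x))=0$. Let $\mathcal O$ be the local ring of
$S^E$ at the image of $x$. Since $x$ is the only point above its image, $S_x$ and
$M_x$ are finite over $\mathcal O$. A system of parameters $f_1,\ldots,f_d$ of
$\mathcal O$ is a regular sequence in $S_x$. So the Koszul complex of the $f_i$
on $M_x$ is quasi-isomorphic to $C\otimes_SS_x/(f_1,\ldots,f_d)$. The latter has
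a finite filtration with layers $C(x)$, so its $\hat H_u$ vanishes.

If $\hat H_u(M_x)$ were nonzero, then Nakayama's lemma and the long exact
sequence would show, by induction on $j$, that the Koszul complex of
$f_1,\ldots,f_j$ on $M_x$ has nonzero $\hat H_u$. For $j=d$ this is a
contradiction.\qed

\paragraph{Proof of Theorem \ref{main}}
Put $\tilde S=S\otimes k[Y]$ and $\tilde C=C\otimes k[Y]$. We first show that $M$
has finite good filtration dimension if and only if
\begin{itemize}
\item[$(\dagger)$] every class of positive even degree in $H^*(G,\tilde S)$ is
nilpotent in $H^*(G,\End_{\tilde S}\tilde C)$.
\end{itemize}
Suppose $M$ has finite good filtration dimension. The complex $\End_SC$ is
quasi-isomorphic to $\Hom_S(C,M)$, whose terms have finite filtrations with
layers $(W')^*\otimes M$. By \ref{gfd} the graded ring
$H^*(G,\End_{\tilde S}\tilde C)$ lives in finitely many degrees. So $(\dagger)$
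holds.

Conversely, assume $(\dagger)$. Then all classes of positive degree in
$H^*(G,\tilde S)$ act nilpotently on $H^*(G,\tilde C)=H^*(G,M\otimes k[Y])$. By
(F1) this is a noetherian module over a finitely generated algebra. So it lives
in finitely many degrees, and $M$ has finite good filtration dimension.

Now apply Theorems \ref{detect} and \ref{HM} to $W\times Y$. The fibre of
$\tilde C$ at $(x,y)$ is $C(x)$, which is exact when $x\notin X$. So $(\dagger)$
fails if and only if there are $(x,y)\in X\times Y$, an elementary $E$ fixing
$(x,y)$, and $v\in V_E(C(x))$ with $E_v=E$, such that $((x,y),E)$ is not
unstable. By Lemma \ref{stalk} this says that for some $E$ critical at some $x$,
and some generic $u\in I_E$, the stalk $M_x$ is not free over
$k\langle u\rangle$.\qed

\paragraph{Proof of Corollary \ref{algebra}}
If $E$ fixes $x$, then the trivial module is a direct summand of the $E$-module
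$A_x$. So $A_x$ is never free over $k\langle u\rangle$, and Theorem \ref{main}
shows that (a) implies (c). Assume (c). By Theorem \ref{main} every $M$ has
finite good filtration dimension, so $H^i(G,M)=0$ for $i\gg0$. Each $H^i(G,M)$ is
noetherian over $A^G$ by (F1). This gives (b), and (b) contains (a).\qed

\begin{Example}\label{sl2}
Let $G=\SL_2$, so that $Y=k^2$. Let $X$ be the Frobenius twist of $k^2$. Then $A$
is generated by a module of height $p$. A nontrivial elementary $E\subset G$
fixes the vectors on a unique line $\ell\subset k^2$, and it lies in the
corresponding root group $U_\ell$. A cocharacter contracts $E$ exactly when
$\ell$ is its line of positive weight. Then every $y\in\ell$ has a limit, while
$x\in X$ has a limit exactly when $x\in\ell^{(1)}$. If $x\notin\ell^{(1)}$, the
stabilizer of $x$ in $U_\ell$ is the Frobenius kernel $(U_\ell)_1$. So the
subgroups critical at $x$ are the $(U_\ell)_1$ with $x\notin\ell^{(1)}$.

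In particular $A$ has infinite good filtration dimension. For a finite
dimensional $G$-module $N$, the module $A\otimes N$ has finite good filtration
dimension if and only if $N$ is free over $(U_\ell)_1$.
\end{Example}

\section{Low height}
We now prove Theorem \ref{low}. We may take $W$ finite dimensional, and then $X$
is a closed subscheme of $W^*$, which has the same height as $W$. Write $\sigma$
for the representation of $G$ on $W^*$. It suffices to prove condition (a).

Good filtration dimension does not change when $G$ is replaced by the simply
connected cover of its derived group, because diagonalizable groups have exact
invariants. By the K\"unneth formula we may also discard the simple factors that
act trivially on $W$. So let $G$ be simply connected, with every simple factor
acting nontrivially.

If a simple factor has Coxeter number $h$, then each of its simple coroots occurs
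in at least $h-1$ positive coroots. Hence $W$ has height at least $h-1$, and
$p\geq h$. In this situation there is a $G$-equivariant isomorphism $\exp$ from
the nilpotent variety of $\Lie G$ onto the unipotent variety of $G$
\cite[2.2]{BDP}. For the unipotent radical $U'$ of any Borel subgroup it maps
$\Lie U'$ onto $U'$. For nilpotent $\xi$, the map $t\mapsto\exp(t\xi)$ is a
homomorphism with derivative $\xi$. The following consequence is well known; we
include the argument.

\begin{Lemma}\label{exp}
If $\xi\in\Lie G$ is nilpotent, then $d\sigma(\xi)^p=0$ and
$\sigma(\exp t\xi)=\sum_{j<p}t^jd\sigma(\xi)^j/j!$.
\end{Lemma}

\paragraph{Proof}
We may assume $\xi\in\Lie U$. The morphism $\sigma\circ\exp:\Lie U\to\End(W^*)$
is equivariant for a maximal torus. The sum of the positive coroots is at least
$2$ on the positive roots, and at most $2(p-1)$ in absolute value on the weights
of $\End(W^*)$. So this morphism is polynomial of degree less than $p$. A
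homomorphism $\Ga\to\GL(W^*)$ of degree less than $p$ is the truncated
exponential of its derivative, and that derivative has $p$-th power zero.\qed

\paragraph{Proof of Theorem \ref{low}}
Suppose some point has a critical subgroup. Pass to the closed orbit in the
corresponding orbit closure. This gives $(x,y)\in X\times Y$ and a nontrivial
elementary $E$ fixing $(x,y)$, with inclusion $\iota$, such that $(x,y,\iota)$
has a closed orbit. Let $H$ be the stabilizer of $(x,y,\iota)$. By (F5),
$H^0_\red$ is reductive.

If $E^0\neq1$, choose a nonzero $\xi\in\Lie E$. Otherwise choose $e\neq1$ in
$E(k)$ and define $\xi$ by $e=\exp\xi$. In both cases $\xi$ is a nonzero
nilpotent element fixed by $E$ and by $H(k)$. So the group $\exp(k\xi)$ commutes
with $E$ and with $H(k)$. In both cases $d\sigma(\xi)x=0$; in the second case
this is because $d\sigma(\xi)=\log\sigma(e)$ by Lemma \ref{exp}. The same lemma
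then shows that $\exp(k\xi)$ fixes $x$.

It also fixes $y$. Indeed, $k[Y]$ is generated by the $\nabla(\varpi_i)$
\cite{KR}, so $Y$ is the set of conjugates of the vectors $\sum c_iw_i$ in
$\bigoplus\nabla(\varpi_i)^*$, where the $w_i$ are highest weight vectors. The
scheme theoretic stabilizer of the line $kw_i$ is a reduced parabolic subgroup
\cite[II.8.5]{Jantzen}. So $G_y$ lies in a parabolic subgroup $P$, the
simultaneous stabilizer of the lines through the nonzero components of $y$. Now
$E\subseteq P$. In the first case $\xi$ is a nilpotent element of $\Lie P$, and
in the second case $e$ is a unipotent element of $P$. Either way $\xi\in\Lie U'$
for the unipotent radical $U'$ of a Borel subgroup of $P$ \cite[11.10,
14.25]{Borel}. So $\exp(k\xi)\subseteq U'$, and $U'$ fixes $y$.

Thus $\exp(k\xi)$ is a nontrivial connected unipotent subgroup of the centre of
$H^0_\red$. This contradicts reductivity. So there are no critical subgroups, and
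Corollary \ref{algebra} applies.\qed

\begin{Remark}
For $G=\SL_n$ the variety $Y$ can be eliminated from Definition \ref{critical}.
A point $y$ fixed by $E$ gives an $E$-stable partial flag in $k^n$. This can be
refined to an $E$-stable complete flag $(F_i)$, which only makes instability
harder to achieve. So $E$ is critical at $x$ if and only if, for some $E$-stable
complete flag, no cocharacter contracting $E$ has a limit at $x$ and at
generators of all the lines $\Lambda^iF_i$.
\end{Remark}

\begin{Remark}
Our results decide whether the good filtration dimension is finite. When it is,
they give no bound for it. In particular we have not decided whether the
symmetric algebra of a module of height less than $p$ always has a good
filtration.
\end{Remark}

\end{document}
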